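\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\dif}{\,\mathrm d}

\title{A symmetric self-repelling walk with positive speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Durrett and Rogers conjectured in 1992 that a one-dimensional Brownian motion, pushed away from its own past by an odd short-range force, has zero speed. We show that the lattice version of this statement is false. The counterexample is the continuous-time walk on $\Z$ that jumps from $x$ to a neighbour $y$ at rate $\exp(V_t(x)-V_t(y))$, where $V_t$ is its occupation measure convolved with an even unimodal kernel supported on three points. For suitable kernels, whose shape can be arbitrarily close to a positive definite one, $X_t/t$ converges almost surely to $v$ or $-v$, each with probability $1/2$, where $v>0$. The conjecture for Brownian motion itself is not decided here.

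\textit{Keywords:} ballisticity, Brownian polymer, Durrett--Rogers conjecture, self-interacting random walk, symmetry breaking, true self-avoiding walk.
\end{abstract}

\section{Introduction}
This paper asks whether a one-dimensional motion that is locally repelled by its own past, and has no preferred direction, can escape at linear speed. The question goes back to the \textit{Brownian polymer} of Durrett and Rogers \cite{DR},
\begin{equation}
\mathrm dX_t=\mathrm dB_t+\Big(\int_0^t f(X_t-X_s)\dif s\Big)\dif t. \label{eq:DR}
\end{equation}
They conjectured that $X_t/t\to0$ almost surely if $f$ is odd, $xf(x)\ge0$, and $f$ has short range \cite[Conjecture 2]{DR}; see also \cite[Conjecture 1]{TTV}. Symmetry alone does not prove this, since the limit might be $v$ or $-v$ with equal probabilities.

The known results support the conjecture. Tarr\`es, T\'oth and Valk\'o \cite{TTV} proved zero speed when $f=-b'$ with $b$ smooth and positive definite, provided that the process starts from a stationary Gaussian drift profile instead of the empty one. On the lattice, the `true' self-avoiding walk \cite{APP} is driven by the nearest-neighbour gradient of its local time. It moves on the scale $t^{2/3}$, both with bond repulsion in discrete time \cite{Toth,TW,KP} and with site repulsion in continuous time \cite{TV}. Escape has been proved when $f$ has a constant sign \cite{CM}, when it is not integrable \cite{MT}, and for lattice rules that break the left--right symmetry \cite{ETW1}.

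We study the following lattice form of \eqref{eq:DR}. Let $b:\Z\to[0,\infty)$ be even, finitely supported and nonincreasing on $\Z_+$. The walk $X$ starts at $0$ and jumps from $x$ to $y=x\pm1$ at rate
\begin{equation}
\exp\big(V_t(x)-V_t(y)\big),\qquad\text{where}\quad V_t(x)=\int_0^t b(x-X_s)\dif s. \label{eq:model}
\end{equation}
The rates are bounded on bounded time intervals, so there is no explosion. If $f(x+\frac12)=b(x)-b(x+1)$, the two rates are $\exp\big(\pm\int_0^tf(X_t\pm\frac12-X_s)\dif s\big)$. This $f$ is odd, has compact support and satisfies $xf(x)\ge0$, as in the conjecture. When $b$ is supported at $0$, we recover the walk of T\'oth and Vet\H o \cite{TV} with exponential rate function, which is also the lattice model of metadynamics studied in \cite{JLZ}.

\subsection{Main results}
We take the next simplest kernel,
\begin{equation}
b(0)=A(1+\lambda),\qquad b(\pm1)=A\lambda,\qquad b=0\text{ elsewhere}, \label{eq:b}
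\end{equation}
so that $f(\pm\frac12)=\pm A$ and $f(\pm\frac32)=\pm A\lambda$.

\begin{theorem}\label{thm:main}
Let $\lambda$ satisfy Assumptions \ref{as:1} and \ref{as:2} of Section \ref{sec:back}; for instance, let it be any rational number in $(1,\frac{11}{10}]$. For every sufficiently large $A$ there is a constant $v\in(0,\infty)$ such that the walk \eqref{eq:model}, \eqref{eq:b} satisfies
\[
\P\Big(\lim_{t\to\infty}X_t/t=v\Big)=\P\Big(\lim_{t\to\infty}X_t/t=-v\Big)=\frac12 .
\]
\end{theorem}

The Fourier transform of \eqref{eq:b} is $A(1+\lambda+2\lambda\cos\omega)$, so $b$ is positive definite exactly when $\lambda\le1$. The following is therefore immediate.

\begin{corollary}
Zero speed, recurrence and $t^{2/3}$ scaling all fail in the class \eqref{eq:model}. They fail for kernels such that $b/b(0)$ is arbitrarily close to the positive definite kernel $(\frac12,1,\frac12)$.
\end{corollary}

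The proof has two steps. The first is deterministic. Where the noise is small, the local time concentrates on every second site, and each passage multiplies it by $\lambda$. On a logarithmic scale the later noise is summable, so each pair of sites keeps a fixed \textit{amplitude}. A sufficiently early jump during the first passage leaves a little mass on an intermediate site. This mass lowers the next amplitude slightly more than the previous one, because it starts to act one passage sooner. There is consequently a range of early jumps that turn the walk back from one side only, and that side is determined by the direction of the first passage.

The second step is probabilistic. These favourable jumps are rare, but every other event that matters is much rarer. An a priori bound limits the effect of those other events, and a regeneration argument completes the proof.

The closest earlier work is that of Erschler, T\'oth and Werner \cite{ETW1} on discrete-time walks driven by four neighbouring bonds. Our choice $\lambda>1$ is the continuous-time counterpart of their regime of dominant second-neighbour repulsion. There they expect traps to make the walk slow, whereas our walk is ballistic. We know of no previous example of nonzero speed for a reflection-symmetric, finite-range, repulsive interaction of the type \eqref{eq:DR} or \eqref{eq:model}.

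Several tools are borrowed. Giving each bond its own randomness, and reading the local times backwards from the position of the walk, come from \cite{Toth,TV}. The linear recursion in Lemma \ref{lem:pin} resembles the one behind the stuck walks of \cite{ETW2}. The contracting random recursion of Section \ref{sec:LLN} is familiar from random environments \cite{KKS}. The regeneration argument follows \cite{CM,SZ} and uses Nummelin's splitting \cite{Num}.

Section \ref{sec:prelim} contains the construction of the walk and the bounds that hold for arbitrary noise. Section \ref{sec:calm} treats intervals with little noise, and Section \ref{sec:LLN} proves Theorem \ref{thm:main}. In Section \ref{sec:comm} we explain what is missing for \eqref{eq:DR}.

\section{Preliminaries}\label{sec:prelim}
\subsection{General background}\label{sec:back}
The following assumptions are in force from now on.
\begin{assumption}\label{as:1}
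$1<\lambda\le 11/10$.
\end{assumption}
\begin{assumption}\label{as:2}
$1/\lambda$ is not an algebraic integer.
\end{assumption}
Assumption \ref{as:2} excludes only countably many values, none of them rational. Put $\eta=\lambda-1$ and $\beta=\log A$. Constants $C,c$, and those implied by $O(\cdot)$, are positive and depend only on $\lambda$. We always take $\beta$ as large as is needed in terms of $\lambda$.

We multiply time by $A/\beta$, which only rescales the speed. Let $\ell_x=\ell_x(t)$ be the time spent at $x$ up to $t$, and let $T_x$ be the hitting time of $x$. The \textit{bond} $x$ joins the sites $x$ and $x+1$. Set
\[
F_x=\ell_x-\ell_{x+1}+\lambda(\ell_{x-1}-\ell_{x+2}),\qquad S_x=\ell_x+\ell_{x+1},\qquad \Lambda_x=S_{x-1}+S_x .
\]
We will use the identity
\begin{equation}
F_x-F_{x-1}=2\ell_x+\eta(\ell_{x-1}+\ell_{x+1})-\lambda(\ell_{x-2}+\ell_{x+2}). \label{eq:curv}
\end{equation}
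The \textit{force} on bond $x$ is $G_x=F_x$ if $X_t\le x$, and $G_x=-F_x$ otherwise. In the new time scale the walk crosses an adjacent bond $x$ at rate $\beta e^{\beta(G_x-1)}$.

The $n$th \textit{period} of a bond is the time between its $(n-1)$th and $n$th crossings. During a period $G_x$ is nondecreasing, and it increases at unit rate while the walk is at an endpoint of the bond. At a crossing it changes sign.

We construct the walk from independent $\mathrm{Exp}(1)$ \textit{clocks} $E_{x,n}$, $x\in\Z$, $n\ge1$. The $n$th period of bond $x$ ends when the crossing rate, integrated over the time spent at an endpoint during this period, reaches $E_{x,n}$. Write $\xi_{x,n}=\beta^{-1}\log E_{x,n}$. The $\sigma$-field $\G_x$ is generated by the clocks of the bonds $i<x$. For $x\ge1$ it determines the path up to $T_x$.

\begin{lemma}\label{lem:clock}
\begin{enumerate}[(i)]
\item Just before the $n$th crossing of bond $x$ we have $G_x\ge1+\xi_{x,n}$.
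\item Let $s\ge0$. During the $n$th period, the time spent at an endpoint of bond $x$ with $G_x\ge1+\xi_{x,n}+s$ is at most $e^{-\beta s}/\beta$.
\item Suppose that the walk enters a site by the $n$th crossing of bond $x$, and that the other bond $x'$ at this site is in period $n'$. If $G_{x'}-G_x>\xi_{x',n'}-\xi_{x,n+1}$ just after the jump, then the walk leaves through $x'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The integrated rate never exceeds $e^{\beta(G_x-1)}$, which gives (i). At the times counted in (ii) the rate is at least $\beta e^{\beta s}E_{x,n}$, which gives (ii). In (iii), $G_{x'}-G_x$ is constant during the visit. Leaving through $x$ would therefore imply $E_{x,n+1}\le e^{-\beta(G_{x'}-G_x)}E_{x',n'}$.
\end{proof}

We measure the noise on bond $x$ by
\begin{gather*}
\kappa_x=\frac{\log(1+\Gamma_x)}\beta+\sum_{n\ge1}\Big(|\xi_{x,n}|-\frac{2\log n}\beta\Big)^+,\\
\text{where}\quad\Gamma_x=\sup_{n\ge0}\Big(\#\{i\le n:E_{x,i}<\tfrac1{10}\}-\frac n8\Big).
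\end{gather*}
The variables $\beta\kappa_x$ are i.i.d., and their law does not depend on $\beta$. Since $1-e^{-1/10}<1/8$, the variable $\Gamma_x$ has exponential tails. Since $\P(|\log E_{x,n}|>s)\le2e^{-s}$, for $0<u<1$ we have $\E\exp\big(u(|\log E_{x,n}|-2\log n)^+\big)\le1+2n^{-2}/(1-u)$. Independence and H\"older's inequality give
\begin{equation}
\E e^{u\beta\kappa_x}<\infty\qquad\text{for every }u<1. \label{eq:mgf}
\end{equation}

\subsection{A priori bounds}
A time is \textit{late} for bond $x$ if the walk is at an endpoint of this bond and $G_x\ge1+\xi_{x,n}+2\beta^{-1}\log n$, where $n$ is the current period. A time is \textit{regular} if it is late for neither of the two bonds at the position of the walk. By Lemma \ref{lem:clock}(ii), the late time in period $n$ is at most $1/(\beta n^2)$. The total non-regular time at any site is thus at most $4/\beta$.

This has the following consequence. Let $\Phi\ge0$ be nondecreasing in time. Then
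\begin{equation}
\ell_x\le\Phi\text{ at all regular times spent at }x\quad\Longrightarrow\quad \ell_x\le\Phi+4/\beta\text{ at all times}. \label{eq:transfer}
\end{equation}
The same holds for $S_x$, using the regular times at $x$ and $x+1$, with $8/\beta$ in place of $4/\beta$.

\begin{lemma}\label{lem:theta}
At a regular time spent at $x$ we have $F_x\le\theta_x$ and $-F_{x-1}\le\theta_{x-1}$, where
\[
\theta_x=2+4\kappa_x+4\beta^{-1}\min(S_{x-1},S_{x+1}).
\]
\end{lemma}
\begin{proof}
Suppose that bond $x$ has been crossed $n$ times, and let $S$ be either $S_{x-1}$ or $S_{x+1}$. At least $(n-2)/2$ of the periods $i=2,\dots,n$ are spent on the corresponding side of the bond. In all but at most $n/8+\Gamma_x$ of these, both $E_{x,i-1}$ and $E_{x,i}$ are at least $1/10$. By Lemma \ref{lem:clock}(i), $G_x$ then increases during the period by at least $2+\xi_{x,i-1}+\xi_{x,i}\ge1$, so $S$ increases by at least $1/\lambda$.

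Hence $n\le3(S+\Gamma_x+1)$, and $n+1\le4(1+S)(1+\Gamma_x)$. At a regular time spent at an endpoint of the bond, it follows that
\[
G_x<1+\xi_{x,n+1}+2\beta^{-1}\log(n+1)\le1+4\kappa_x+4\beta^{-1}(\log4+S).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:apriori}
Let $\mu=\lambda^{2/3}$. At all times, and for all $x\le y$,
\[
\Lambda_x\le C\mu^{y-x}\Big(\Lambda_y+\sum_{i=x-1}^{y-1}(1+\kappa_i)\Big),\qquad
\Lambda_y\le C\mu^{y-x}\Big(\Lambda_x+\sum_{i=x}^{y}(1+\kappa_i)\Big).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:theta}, \eqref{eq:curv} and \eqref{eq:transfer}, at all times
\[
2\ell_x\le\lambda(\ell_{x-2}+\ell_{x+2})+\theta_{x-1}+\theta_x+8/\beta .
\]
At a regular time at $x-1$ we add the inequality $F_{x-1}\le\theta_{x-1}$, and obtain $S_{x-1}\le\lambda S_{x+1}+2\theta_{x-1}+\theta_x+8/\beta$. At a regular time at $x$, this already follows from $F_x\le\theta_x$. So at all times
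\[
S_{x-1}\le\lambda S_{x+1}+(8S_x+4S_{x+1})/\beta+8(1+\kappa_{x-1}+\kappa_x).
\]
Put $M_x=\max(S_x,\mu S_{x+1})$. As $\lambda/\mu+12/\beta\le\mu$, we get $M_{x-1}\le\mu M_x+8(1+\kappa_{x-1}+\kappa_x)$. Iterating proves the first inequality, because $M_{x-1}$ and $\Lambda_x$ are comparable. The second inequality is its reflection.
\end{proof}

\begin{remark}\label{rem:local}
The range of $X$ is unbounded, since otherwise Lemma \ref{lem:apriori} would bound the total time. Note also that the estimates in this paper are local. Those concerning the bonds to the right of a bond $x\ge1$ remain valid if $E_{x,2}$ is replaced by $\infty$, that is, if the walk is forbidden to cross $x$ back.
\end{remark}

\subsection{The first passage}
For $x\ge0$ let $a_x=\ell_x(T_{x+1})$, with $a_x=0$ if $T_{x+1}=\infty$. Let $\psi(u)=\beta^{-1}\log(1+e^{\beta u})$, so that $u^+\le\psi(u)\le u^++1/\beta$.

\begin{lemma}\label{lem:first}
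Suppose that $x\ge1$, $T_x<\infty$, $\kappa_{x-1}\le\frac14$ and $|\xi_{x,1}|\le\frac14$. Then the first visit to $x$ ends with a jump to $x+1$, and
\begin{equation}
a_x=\psi(1+\xi_{x,1}-\lambda a_{x-1}). \label{eq:first}
\end{equation}
\end{lemma}
\begin{proof}
At time $T_x$ we have $G_x=\lambda a_{x-1}\ge0$ and $G_{x-1}\le-1-\xi_{x-1,1}$, so Lemma \ref{lem:clock}(iii) applies. Integrating the rate gives $e^{\beta(\lambda a_{x-1}-1)}(e^{\beta a_x}-1)=E_{x,1}$.
\end{proof}

Without noise, \eqref{eq:first} has an attracting cycle close to $1,0,1,0,\dots$ and a repelling fixed point. Call a site $r\ge1$ \textit{fresh} if $T_r=\infty$, or if $a_{r-1}\le1/\beta$ and $\kappa_{r-1}\le\eta/20$. This event belongs to $\G_r$.

\begin{lemma}\label{lem:fresh}
Let $x\ge1$, and let $x+R$ be the first fresh site larger than $x$. Then $\P(R>j\mid\G_x)\le\beta^{20}\lambda^{-0.9j}$ for all $j\ge0$.
\end{lemma}
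\begin{proof}
Let $n=\lceil20\log\beta/\log\lambda\rceil$. By \eqref{eq:mgf}, outside an event of probability $Cne^{-\beta\eta/40}$ we have $\kappa_i\le\eta/20$ for $x\le i\le x+n+2$. Assume this, and that $T_{x+1}<\infty$. Then \eqref{eq:first} holds at the sites $x+1,\dots,x+n+2$.

Suppose that $a_i\le\eta/2$ for some $i\in(x,x+n]$. The argument of $\psi$ in $a_{i+2}$ is then at most $\eta(-1+(1+\lambda)/20+\lambda^2/2)<0$, so $i+3$ is fresh. Therefore $R>n+3$ forces $a_i>\eta/2$ for all these $i$.

Fix every variable in the recursion except $\xi_{x+1,1}$. Each $a_i$ is a monotone function of $\xi_{x+1,1}$, so the last condition confines this variable to an interval. On that interval $a_{x+n}\in[0,2]$ and
\[
\Big|\frac{\partial a_{x+n}}{\partial\xi_{x+1,1}}\Big|=\lambda^{n-1}\prod_{i=x+1}^{x+n}(1-e^{-\beta a_i})\ge\frac{\lambda^{n-1}}2 .
\]
The interval has length at most $4\lambda^{1-n}$, and the density of $\xi_{x+1,1}$ is at most $\beta$. Hence
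\[
\P(R>n+3\mid\G_x)\le4\beta\lambda^{1-n}+Cne^{-\beta\eta/40}\le\lambda^{-0.9(n+3)}.
\]
Iterate this bound over blocks of length $n+3$, and use $\lambda^{0.9(n+3)}\le\beta^{20}$.
\end{proof}

\section{Calm intervals}\label{sec:calm}
\subsection{Basic properties}
Three amounts of noise will matter:
\[
s_-=\eta\,\frac{\lambda^4+(1+\lambda)^2}{1+\lambda+\lambda^5},\qquad
s_+=\eta\,\frac{\lambda^3+(1+\lambda)^2}{1+\lambda+\lambda^4},\qquad
s_0=\eta\,\frac{1+\lambda^2}{\lambda^3}.
\]
Cross-multiplication gives $\eta/\lambda<s_-<s_+$. The inequality $s_-<s_0$ is equivalent to $2\lambda^4<1+\lambda+\lambda^2$, which holds by Assumption \ref{as:1}. We fix
\[
s_-<\sigma<\min(s_+,s_0),\qquad\text{so that}\quad\sigma<2\eta/\lambda<1/5 .
\]
For $\lambda=11/10$, one may take $\sigma=0.16$.

Two further constants, $s_1\in(0,\sigma)$ and a large integer $W$, are chosen below in terms of $\lambda$. An interval of bonds $[r,y)$ is \textit{calm} if $\sum\kappa_x\le\sigma$ over each of its subintervals of at most $W$ bonds. The purpose of this section is to prove the following deterministic statement.

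\begin{proposition}\label{prop:calm}
Let $r$ be fresh and let $[r,y)$ be calm. Let $h$ be the number of $x\in[r+W,y-2W]$ with $x-r$ even and $\xi_{x,1}\le-s_1$. At any time $t$ with $X_t\ge y$,
\[
\Lambda_r\le C(1+\lambda^{-2h}\Lambda_y)\qquad\text{and}\qquad\max_{r\le x\le y}\Lambda_x\le C(1+\Lambda_y).
\]
\end{proposition}

If $y-r\le3W$, this follows from Lemma \ref{lem:apriori}. We therefore assume that $y-r>3W$ and $T_r<\infty$. For the rest of the section we shift the labels so that $r=0$.

Even sites are called \textit{wells}, and odd sites \textit{ridges}. \textit{Cell} $k$ consists of the bonds $2k$ and $2k+1$. For each cell in the interval, put
\[
\chi_k=\kappa_{2k}+\kappa_{2k+1},\qquad e_k=(\xi_{2k+1,1}-\lambda\xi_{2k,1}-\eta)^+,
\]
and let $e_{-1}=0$. Since $\chi_k\le\sigma$,
\begin{equation}
e_k\le(\lambda\chi_k-\eta)^+\le\chi_k/\lambda. \label{eq:e}
\end{equation}
A positive $e_k$ requires $\chi_k>\eta/\lambda>\sigma/2$. So among any four consecutive cells at most one has $e_k>0$.

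\begin{lemma}\label{lem:pass}
The walk first moves from $0$ to $y$ without backtracking, and
\[
a_{2k}=1+\xi_{2k,1}-\lambda e_{k-1}+O(1/\beta),\qquad a_{2k+1}=e_k+O(1/\beta).
\]
\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{lem:first}. By \eqref{eq:first} it suffices to prove the formula for $a_{2k+1}$. As long as $a_{2k-1}\le\frac12$, two steps of \eqref{eq:first} give $a_{2k+1}=\psi(w_k)$, where
\[
w_k=\xi_{2k+1,1}-\lambda\xi_{2k,1}-\eta+\lambda^2a_{2k-1}+O(1/\beta).
\]
Suppose that $a_{2k-1}\le1/\beta$, as is true for $k=0$. Then $a_{2k+1}=e_k+O(1/\beta)$. If $a_{2k+1}\le1/\beta$, we continue with $k+1$. Otherwise $w_k>0$, so $a_{2k+1}\le\lambda\chi_k-\eta+O(1/\beta)$ and
\[
w_{k+1}\le\lambda^3\sigma-(1+\lambda^2)\eta+O(1/\beta)<0,
\]
because $\sigma<s_0$. In this case $a_{2k+3}\le1/\beta$ and $e_{k+1}=O(1/\beta)$, and we continue with $k+2$.
\end{proof}

\subsection{Stability of the pattern}
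We have to show that the ridges stay almost empty for ever, whatever happens outside the calm interval. The first lemma deals with large local times.

\begin{lemma}\label{lem:pin}
There are constants $J$ and $m_*$ with the following property. Let $g$ be a site such that $\kappa_x\le1$ for $g-1\le x\le g+2J+1$. Then no time with $X_t=g$, $\ell_g\le1$, $\ell_{g-2}\le1$ and $\ell_{g-1}\ge m_*$ is regular. The reflected statement also holds.
\end{lemma}
\begin{proof}
Define $p_0=1+1/\lambda>\lambda$ and $p_{j+1}=1+1/\lambda-1/p_j$. While $p_j>0$ we have $p_{j+1}\le p_j-\eta/\lambda$. So there is a first $J$ with $p_J\le\lambda$, and then $p_J>1$.

We can write $p_j=Q_{j+1}/Q_j$, where $Q_j$ is a monic integer polynomial of degree $j$ in $1/\lambda$. The equality $p_J=\lambda$ would make $1/\lambda$ an algebraic integer. Thus $p_J<\lambda$ by Assumption \ref{as:2}.

Write $z_i=\ell_{g+2i}$ and $m_i=\ell_{g+2i-1}$. Let $\Theta$ be the largest of $\theta_{g-1},\dots,\theta_{g+2J+1}$; it is nondecreasing in time and at least $2$. At a regular time spent at $g+2i$, Lemma \ref{lem:theta} gives
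\begin{align}
z_i+\lambda m_i&\le m_{i+1}+\lambda z_{i+1}+\Theta&&(0\le i\le J),\label{eq:p1}\\
z_i+\lambda m_{i+1}&\le m_i+\lambda z_{i-1}+\Theta&&(0\le i\le J+1).\label{eq:p2}
\end{align}
We claim that, for $j=0,\dots,J$ and $i=J-j$, at all times
\begin{equation}
z_{i+1}\le\Big(p_j-\frac1\lambda\Big)\Big(m_{i+1}+\frac{z_i}{p_j-1}\Big)+C\Theta. \label{eq:p3}
\end{equation}
For $j=0$ this reads $z_{J+1}\le m_{J+1}+\lambda z_J+C\Theta$, which follows from \eqref{eq:p2} and \eqref{eq:transfer}. Assume \eqref{eq:p3} for some $j$. Substitute it into \eqref{eq:p1}, and add $p_j$ times \eqref{eq:p2}. The terms in $m_{i+1}$ cancel. At regular times at $g+2i$ we obtain
\begin{equation}
(p_j-\lambda)\Big(\frac{p_j}{p_j-1}z_i-m_i\Big)\le\lambda p_jz_{i-1}+C\Theta. \label{eq:p4}
\end{equation}
If $j<J$, we solve for $z_i$ and apply \eqref{eq:transfer}. This gives \eqref{eq:p3} for $j+1$, because $1-1/p_j=p_{j+1}-1/\lambda$ and $\lambda p_j/(p_j-\lambda)=1/(p_{j+1}-1)$. The claim is proved.

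Now consider a regular time at $g$ with $z_0,z_{-1}\le1$. Inequality \eqref{eq:p4} with $j=J$ gives $(\lambda-p_J)m_0\le C\Theta$. On the other hand $\Lambda_{g-1}\le2m_0+2$, so the second inequality of Lemma \ref{lem:apriori} gives $\Theta\le C(1+m_0/\beta)$. For large $\beta$ these two bounds force $m_0\le C$.
\end{proof}

The second lemma covers the bounded number of passages before the level $m_*$ is reached.

\begin{lemma}\label{lem:buffer}
There are constants $\delta>0$ and $L\ge2J+2$ with the following property. Let $g$ be a ridge such that $[g-L,g+L]\subset[0,y)$ and $\kappa_x\le\delta$ on these bonds. After the first visit to $g$, no time with $X_t=g$ and $\min(\ell_{g-1},\ell_{g+1})<m_*$ is regular.
\end{lemma}
\begin{proof}
Let $u_n=(\lambda^n-1)/\eta$, and fix $n_*$ with $u_{n_*}\ge m_*+1$. Put $D=\lceil4/\eta\rceil+20$ and $L=(n_*+1)D+2J+2$. Let $I_n$ be the set of sites within distance $L-nD$ of $g$. The constants in $O(\delta)$ below depend on $n_*$ but not on $\delta$. We choose $\delta$ small, and then $\beta$ so large that $1/\beta\le\delta$ and $|\xi_{x,n}|\le2\delta$ for $n\le n_*+2$ on the bonds in question.

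We show by induction on $n\le n_*$ that the $n$th visit to $g$, if it occurs, is part of a traversal of $I_n$ without backtracking, with the following properties:
\begin{itemize}
\item after it, each bond inside $I_n$ has been crossed exactly $n$ times;
\item after it, the local time on $I_n$ is $u_n+O(\delta)$ at wells and $O(\delta)$ at ridges;
\item if $n\ge2$, the whole visit to $g$ is late.
\end{itemize}
This implies the lemma. The case $n=1$ is Lemma \ref{lem:pass}, as $e_k=0$ in the cells concerned.

For the induction step we may assume, by reflection, that the walk has left $I_n$ on the left. Let $d_x$ be the local time gained at $x$ since then. Consider the first return to a site $x$ with $[x-2,x+2]\subset I_n$. On arrival,
\[
G_x=\pm\eta u_n+\lambda d_{x-1}+O(\delta),\qquad G_{x-1}=\pm\eta u_n-d_{x-1}-\lambda d_{x-2}+O(\delta),
\]
with the plus sign at ridges and the minus sign at wells. These two bonds are in periods $n+1$ and $n+2$. We apply Lemma \ref{lem:clock} three times.

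At a ridge, $G_{x-1}\le-1+O(\delta)$ because this bond has just been crossed. So the walk moves on to the right, after a time at most $(1-G_x)^++O(\delta)\le1-\eta+O(\delta)$. At the next well, both forces are initially at most $-\eta+\lambda(1-\eta)+O(\delta)\le1-\eta$, so the walk stays for at least $\eta/2$. At the well after that, $G_x-G_{x-1}\ge\lambda d_{x-2}-O(\delta)\ge\eta/2$ on first arrival, so the walk moves on to the right.

Consequently, once it is ten sites inside $I_n$, the walk does not backtrack until it is within two sites of the other end. During this run each visit lasts $(1-G_x)^++O(\delta)$, with $G_x$ evaluated on arrival. If a visit to a ridge lasts $d\le1-\eta+O(\delta)$, then the visit to the next well lasts $1+\eta u_n-\lambda d+O(\delta)$. On arrival at the following ridge,
\[
G_x=1+\eta+(1+\lambda)\eta u_n-\lambda^2d+O(\delta)\ge1+\eta-d-O(\delta),
\]
since $d\le1\le u_n$. That visit therefore lasts at most $(d-\eta)^++O(\delta)$.

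After $\lceil2/\eta\rceil$ cells we have $d=O(\delta)$ and $G_x\ge1+\eta/2$, so all further visits to ridges in this run are late. Each further well gains $1+\eta u_n+O(\delta)=u_{n+1}-u_n+O(\delta)$. This proves the statement on $I_{n+1}$.
\end{proof}

We now fix $W\ge(\sigma/\delta+2)(2L+4)$. Fewer than $\sigma/\delta$ of any $W$ consecutive calm bonds have $\kappa_x>\delta$. Hence both the first $W$ and the last $W$ bonds of $[0,y)$ contain a buffer $[g-L,g+L]$ as in Lemma \ref{lem:buffer}. Call their central ridges $2k_-+1$ and $2k_++1$ the \textit{guards}, and call cell $k$ \textit{inner} if $k_-<k<k_+$.

For an inner cell $k$, consider the $n$th arrival at its ridge. Let $u_{k,n}$ be the local time, at that moment, of the well that the walk has just left. Write $\xi^k_n=\xi_{2k,n}$ for odd $n$, and $\xi^k_n=\xi_{2k+1,n}$ for even $n$.

\begin{lemma}\label{lem:rec}
From its first visit on, each ridge $2k+1$ with $k_-\le k\le k_+$ has local time $e_k+O(1/\beta)$. The walk never turns round at the ridge of an inner cell. For inner cells, $u_{k,n}$ increases with $n$, $u_{k,n}\ge3n/4$, and
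\begin{equation}
u_{k,n}=\lambda u_{k,n-1}+1+e_k-\lambda e_{k+(-1)^n}+\xi^k_n+O(1/\beta),\qquad n\ge2. \label{eq:rec}
\end{equation}
\end{lemma}
\begin{proof}
Let $\tau$ be the first regular time spent at one of these ridges during a visit other than its first. The two adjacent forces increase during a visit, so $\tau$, if finite, is an arrival time. Up to $\tau$, the first assertion follows from Lemma \ref{lem:pass} and the bound $4/\beta$ on non-regular time.

Fix an inner cell $k$. We use induction on the arrivals at its ridge up to and including time $\tau$. Lemma \ref{lem:pass} and \eqref{eq:e} give $u_{k,1}=a_{2k}\ge1-\sigma-O(1/\beta)\ge3/4$.

Let $n\ge2$, and suppose that the walk passed straight through on the first $n-1$ arrivals. The $n$th arrival is then from the left if $n$ is odd, and from the right if $n$ is even. The opposite well has local time $u_{k,n-1}$. Before this arrival, when the well that the walk is about to leave has local time $m$, the force on the entering bond is
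\[
m-\lambda u_{k,n-1}-e_k+\lambda e_{k+(-1)^n}+O(1/\beta).
\]
For $n=2$ this holds from the end of the first passage on.

Let $w$ be the right-hand side of \eqref{eq:rec} without the error term. By \eqref{eq:e}, calmness and $u_{k,n-1}\ge3(n-1)/4$,
\[
w\ge\lambda u_{k,n-1}+1-\sigma-2\beta^{-1}\log n\ge u_{k,n-1}+4/5 .
\]
In particular $m$ starts below $w$. Its initial value is $u_{k,n-2}$ if $n\ge3$, and is at most $1+\sigma+O(1/\beta)$ if $n=2$. Parts (i) and (ii) of Lemma \ref{lem:clock} now give \eqref{eq:rec}, and hence $u_{k,n}\ge u_{k,n-1}+3/4$.

Let $\xi'$ be the variable of period $n$ on the other bond of the cell. By \eqref{eq:curv} and Lemma \ref{lem:clock}(i), the force $G'$ on that bond on arrival satisfies
\[
G'\ge1+\xi^k_n+\eta(u_{k,n}+u_{k,n-1})-\lambda(e_{k-1}+e_{k+1})-O(1/\beta).
\]
Here $u_{k,n}+u_{k,n-1}\ge2+n/8$. Moreover,
\[
|\xi^k_n|+|\xi'|+\lambda(e_{k-1}+e_{k+1})\le\sigma+4\beta^{-1}\log n,\qquad\sigma<2\eta .
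\]
So $G'\ge1+\xi'+\eta n/10$, and the whole visit is late. The force on the bond just crossed is at most $-1-\xi^k_n$, so Lemma \ref{lem:clock}(iii) shows that the walk passes straight through. This completes the induction.

Thus $\tau$ is not an arrival at an inner ridge. It is not an arrival at a guard either. If one of the wells next to the guard has local time below $m_*$, this follows from Lemma \ref{lem:buffer}. Otherwise it follows from Lemma \ref{lem:pin} for the right guard, and from its reflection for the left guard. Hence $\tau=\infty$.
\end{proof}

\subsection{Amplitudes}
Put $q=\lambda^2-1$. Summing \eqref{eq:rec}, with $u_{k,1}$ given by Lemma \ref{lem:pass}, yields
\begin{equation}
\lambda^{1-n}u_{k,n}=c_k+O(1/\beta+n\lambda^{-n}), \label{eq:amp}
\end{equation}
where the \textit{amplitude} of the inner cell $k$ is
\[
c_k=\frac\lambda\eta+\frac{(1+\lambda)e_k-\lambda^3e_{k-1}-\lambda^2e_{k+1}}q+Y_k,\qquad Y_k=\sum_{n\ge1}\lambda^{1-n}\xi^k_n .
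\]
We have $|Y_k|\le\chi_k+O(1/\beta)$ and $1\le c_k\le C$. The positive speed comes from the difference between the coefficients $\lambda^3$ and $\lambda^2$.

\begin{lemma}\label{lem:amp}
There are constants $\varepsilon>0$ and $s_1\in(0,\sigma)$ such that, for any inner cells $k-1$ and $k$:
\begin{enumerate}[(i)]
\item $c_k\le\lambda c_{k-1}-\varepsilon$;
\item if $\xi_{2k-2,1}\le-s_1$, then $c_{k-1}\ge\lambda c_k+\varepsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $\alpha=1+\lambda+\lambda^3$. Discarding nonpositive terms, we have
\[
q(c_k-\lambda c_{k-1})\le-\lambda q+\alpha e_k+\lambda^4e_{k-2}+q(Y_k-\lambda Y_{k-1}).
\]
Suppose first that $e_k>0$, so that $e_{k-2}=0$. With $s=|\xi_{2k,1}|+|\xi_{2k+1,1}|$, calmness bounds the right-hand side by
\[
-\lambda q-\alpha\eta+\alpha\xi_{2k+1,1}-(\alpha\lambda-q)\xi_{2k,1}+\lambda q(\sigma-s)+O(1/\beta).
\]
Now $\alpha\lambda-q=1+\lambda+\lambda^4$ is larger than both $\alpha$ and $\lambda q$. Also $\lambda q+\alpha\eta=\eta(\lambda^3+(1+\lambda)^2)$. So the bound is at most $(1+\lambda+\lambda^4)(\sigma-s_+)+O(1/\beta)$.

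If $e_k=0$, the right-hand side is at most
\[
-\lambda q+\lambda^4(\lambda\chi_{k-2}-\eta)^++\lambda q(\sigma-\chi_{k-2})+O(1/\beta).
\]
By convexity in $\chi_{k-2}\in[0,\sigma]$, this is at most $-\lambda q+\max\{\lambda q\sigma,\lambda^4(\lambda\sigma-\eta)\}+O(1/\beta)$. Since $\sigma<s_0$, we have $\lambda^4(\lambda\sigma-\eta)<\lambda^2\eta<\lambda q$. In both cases we obtain a negative constant plus $O(1/\beta)$.

(ii) The variable $\xi_{2k-2,1}$ uses all but $\sigma-s_1$ of the noise allowed in the neighbouring cells. Hence, up to errors $O(\sigma-s_1+1/\beta)$,
\[
e_{k-1}=\lambda\sigma-\eta,\qquad Y_{k-1}=-\sigma,\qquad e_{k-2}=e_k=e_{k+1}=Y_k=0 .
\]
Up to such an error,
\[
q(c_{k-1}-\lambda c_k)=-\lambda q+(1+\lambda+\lambda^4)(\lambda\sigma-\eta)-q\sigma=(1+\lambda+\lambda^5)(\sigma-s_-).
\]
This is positive, so it suffices to take $s_1$ close to $\sigma$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:calm}}
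Fix a time with $X_t\ge y$. Let $N_k$ be the number of passages through the inner cell $k$ so far. It is odd, and $\ell_{2k}=u_{k,N_k}$. By \eqref{eq:amp} and $u_{k,n}\ge3/4$,
\begin{equation}
c\lambda^{N_k}\le\ell_{2k}\le C\lambda^{N_k}. \label{eq:level}
\end{equation}
Suppose that cell $k-1$ is also inner, and that $n=N_{k-1}-1$ is positive. The $n$th passage through cell $k-1$ was to the left, and started from the well $2k$. Therefore $u_{k-1,n}\le u_{k,N_k}$.

If $N_{k-1}\ge N_k+2$, then $N_k\le n-1$. For large $n$, \eqref{eq:amp} and \eqref{eq:level} then show that $N_k$ is large, and that
\[
\lambda c_{k-1}\le c_k+O(1/\beta+N_k\lambda^{-N_k}).
\]
This contradicts Lemma \ref{lem:amp}(i). In the same way, if $N_{k-1}\ge N_k$, then $N_k\le n+1$ and $c_{k-1}\le\lambda c_k+O(1/\beta+N_k\lambda^{-N_k})$. This is impossible in the situation of Lemma \ref{lem:amp}(ii). Since all the $N_k$ are odd, there is a constant $n_0$ such that
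\[
N_{k-1}\le\max\big(n_0,\ N_k-2\cdot\mathbf 1\{\xi_{2k-2,1}\le-s_1\}\big).
\]

For the last inner cell $k_2$, Lemma \ref{lem:apriori} and \eqref{eq:level} give $\lambda^{N_{k_2}}\le C(1+\Lambda_y)$. Every inner cell has $N_k\le\max(n_0,N_{k_2})$. The first inner cell $k_1$ has $N_{k_1}\le\max(n_0,N_{k_2}-2h)$. By \eqref{eq:level}, and because the ridges have local time at most $1$, we obtain the required bounds between the guards. Lemma \ref{lem:apriori} extends them over the at most $W+4$ remaining sites at each end. \hfill$\Box$

\section{The law of large numbers}\label{sec:LLN}
\subsection{Bounding the local time}
We return to the original labels. Let $r_0$ be the first fresh site beyond some fixed positive site. Given $r_i$, let $y_i$ be the largest $y$ for which $[r_i,y)$ is calm, and let $r_{i+1}$ be the first fresh site larger than $y_i+1$. Both $r_i$ and $y_i+1$ are stopping times for $(\G_x)$.

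Put $R_i=r_{i+1}-y_i$, and let $h_i$ be the number $h$ of Proposition \ref{prop:calm} for $[r_i,y_i)$. With a sufficiently large $C$, define the $\G_{r_{i+1}}$-measurable variables
\[
\rho_i=C\lambda^{-2h_i}\mu^{R_i},\qquad B_i=C(r_{i+1}-r_i)\,\mu^{R_i}\sum_{x=r_i}^{r_{i+1}-1}(1+\kappa_x).
\]
Apply Proposition \ref{prop:calm} on $[r_i,y_i]$ and Lemma \ref{lem:apriori} on $[y_i,r_{i+1}]$. Whenever $X_t\ge r_{i+1}$, we get
\begin{equation}
\Lambda_{r_i}\le\rho_i\Lambda_{r_{i+1}}+B_i,\qquad\sum_{x=r_i}^{r_{i+1}-1}\ell_x\le B_i(1+\Lambda_{r_{i+1}}). \label{eq:affine}
\end{equation}

\begin{lemma}\label{lem:contract}
For large $\beta$ there is $K=K(\lambda,\beta)<\infty$ such that $\E[\rho_i\mid\G_{r_i}]\le\frac12$ and $\E[B_i\mid\G_{r_i}]\le K$.
\end{lemma}
\begin{proof}
All probabilities here are conditional on $\G_{r_i}$, so the clocks of the bonds $x\ge r_i$ have their original law. Fix $s_2\in(s_1,\sigma)$ and put $N=\lceil e^{\beta s_2}\rceil$. By \eqref{eq:mgf}, with $u\sigma>s_2$,
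\[
\P(y_i-r_i<N)\le CNe^{-u\beta\sigma}\le Ce^{-c\beta}.
\]
On the complementary event, $h_i$ is at least the number of $x\in[r_i+W,r_i+N-2W]$ with $x-r_i$ even and $\xi_{x,1}\le-s_1$. This number is binomial, with at least $N/3$ trials and success probability at least $\frac12e^{-\beta s_1}$. Hence
\[
\E\lambda^{-2h_i}\le Ce^{-c\beta}+\exp\big(-ce^{\beta(s_2-s_1)}\big)\le Ce^{-c\beta}.
\]
Since $\mu^{1.3}<\lambda^{0.9}$, Lemma \ref{lem:fresh} gives $\E[\mu^{1.3R_i}\mid\G_{y_i+1}]\le C\beta^{20}$. As $h_i$ is $\G_{y_i+1}$-measurable, $\E\rho_i\le C\beta^{20}e^{-c\beta}\le\frac12$.

Each bond has $\kappa_x>\sigma$ with positive probability. Together with Lemma \ref{lem:fresh}, this shows that $r_{i+1}-r_i$ has exponential tails, at a rate depending on $\beta$. By \eqref{eq:mgf}, the factors of $B_i$ other than $\mu^{R_i}$ then have bounded moments of all orders. H\"older's inequality bounds $\E B_i$.
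\end{proof}

\begin{proposition}\label{prop:linear}
Almost surely on $\{\sup_tX_t=\infty\}$, the total time spent at each site near $r_0$ is finite, in the sense that $\sup_t\Lambda_{r_0}(t)<\infty$. Moreover, on this event,
\[
\liminf_{n\to\infty}\frac1n\sum_{x=r_0}^{r_n-1}\ell_x(T_{r_n})<\infty\quad\text{almost surely}.
\]
\end{proposition}
\begin{proof}
Let $H_i=\sum_{j\ge i}\rho_i\cdots\rho_{j-1}B_j$. Lemma \ref{lem:contract} gives $\E[H_i\mid\G_{r_i}]\le2K$. At time $T_{r_n}$ we have $\Lambda_{r_n}=a_{r_n-1}\le1\le B_n$. So \eqref{eq:affine} gives $\Lambda_{r_i}(T_{r_n})\le H_i$ for $i\le n$, which proves the first assertion. The sum in the second assertion is at most $\sum_{i<n}B_i(1+H_{i+1})$, whose mean is at most $nK(1+2K)$. Apply Fatou's lemma.
\end{proof}

\subsection{Regeneration}
From now on $\beta$ is fixed. For a fresh site $x$ with $T_x<\infty$, put
\[
Z_x=\big(a_x,\ e^{\beta\lambda a_{x-1}}E_{x,2}\big).
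\]
Let $\nu$ be the product of the uniform law on $[\frac9{10},1]$ and $\mathrm{Exp}(1)$. Recall that $a_{x-1}\le1/\beta$. By Lemma \ref{lem:first}, the conditional law of $Z_x$ given $\G_x$, restricted to the event $\{|\xi_{x,1}|\le\frac14\}$, dominates $\pi_0\nu$ for some constant $\pi_0>0$.

Attach an independent uniform variable to each bond, and include these variables in the filtration. We can then \textit{mark} such a site $x$, within the above event, so that
\[
\P(x\text{ is marked},\ Z_x\in\cdot\mid\G_x)=\pi_0\nu .
\]
The marking rule depends only on $a_{x-1}$, $E_{x,1}$, $E_{x,2}$ and the uniform variable of bond $x$.

Let $x$ be marked. The walk waits at $x$ for the time $a_x$ and then jumps to $x+1$. Until it jumps back, the past affects the bonds to the right of $x$ only through $\ell_x=a_x$. It jumps back when
\begin{equation}
\int\beta\,e^{\beta(\ell_{x+1}+\lambda\ell_{x+2}-a_x-1)}\,\mathbf 1\{X_t=x+1\}\dif t \label{eq:hazard}
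\end{equation}
reaches the second coordinate of $Z_x$.

Thus the path from $T_x$ up to this jump, shifted by $x$, is a fixed function of $Z_x$ and of the variables attached to the bonds beyond $x$. The same is true of the marks of the sites that it reaches; note that $x+1$ is not fresh. Its law depends neither on $x$ nor on $\G_x$. We call a marked site a \textit{regeneration site} if the jump back never occurs.

\begin{lemma}\label{lem:regen}
A marked site is a regeneration site with a constant probability $\pi_1>0$.
\end{lemma}
\begin{proof}
Forbid the jump back, as in Remark \ref{rem:local}. The modified walk is unbounded to the right. Apply Proposition \ref{prop:linear} with $r_0>x+2$, and then Lemma \ref{lem:apriori}. They show that $S_{x+1}$ stays bounded almost surely, so the total value of \eqref{eq:hazard} is finite. It is independent of the second coordinate of $Z_x$, which is exponential and hence exceeds it with positive probability.
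\end{proof}

\subsection{Concluding the proof}
Let $\Omega_+=\{\sup_tX_t=\infty\}$. By Remark \ref{rem:local} and symmetry, $\P(\Omega_+)\ge\frac12$. On $\Omega_+$ there are infinitely many fresh sites, by Lemma \ref{lem:fresh}, and hence infinitely many marked sites.

Test the first marked site. Each time the walk jumps back to the site being tested, test the first marked site beyond its current maximum. Every test succeeds with conditional probability $\pi_1$. So almost surely on $\Omega_+$ there is a regeneration site. Repeating the argument gives infinitely many, say $x_1<x_2<\cdots$.

The event $\{x_j=x\}$ is the intersection of an event in $\G_x$ with the event that $x$ is a regeneration site. Indeed, on the latter event every jump back to an earlier marked site occurs before $T_x$. It follows that, given $\Omega_+$, the pairs
\[
(x_{j+1}-x_j,\ T_{x_{j+1}}-T_{x_j}),\qquad j\ge1,
\]
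are i.i.d.

By Lemma \ref{lem:fresh} there is a length $n_1$ such that every block of $n_1$ positive sites contains a fresh site with probability at least $3/4$. It then contains a fresh site that the walk visits with probability at least $1/4$. The expected number of regeneration sites in $[1,n]$ is therefore at least $\frac14\pi_0\pi_1\lfloor n/n_1\rfloor$. By the elementary renewal theorem, $\E[x_2-x_1\mid\Omega_+]<\infty$.

For $T_{x_j}\le t<T_{x_{j+1}}$ we have $x_j\le X_t<x_{j+1}$. The strong law now shows that, almost surely on $\Omega_+$,
\[
\frac{X_t}t\longrightarrow v:=\frac{\E[x_2-x_1\mid\Omega_+]}{\E[T_{x_2}-T_{x_1}\mid\Omega_+]}\in[0,\infty).
\]
On $\Omega_+$ the walk spends only a finite time to the left of $r_0$. Proposition \ref{prop:linear} therefore gives $\liminf_nT_{r_n}/n<\infty$. As $r_n\ge n$, this proves that $v>0$.

By symmetry, $X_t/t\to-v$ almost surely on $\{\inf_tX_t=-\infty\}$. This event and $\Omega_+$ are thus almost surely disjoint. They have the same probability, and their union has probability one by Remark \ref{rem:local}. This proves Theorem \ref{thm:main}. \hfill$\Box$

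\section{Some comments on the Brownian polymer}\label{sec:comm}
Theorem \ref{thm:main} does not decide the conjecture for \eqref{eq:DR}. It shows that oddness, repulsion and finite range do not by themselves prevent linear escape. A proof for general $f$ would have to use some feature of the continuum that \eqref{eq:model} lacks.

Our argument uses the lattice in two essential ways.
\begin{enumerate}
\item The wells cannot move, so every cell has exactly the same growth factor $\lambda$. In the continuum the positions and shapes of the wells evolve. Small differences between their growth factors could accumulate and erase the amplitudes.
\item For large $A$ the walk waits at a site until the force reaches a definite threshold. This makes the first passage nearly deterministic and produces the strict inequality $s_-<s_+$. A diffusion has no such threshold.
\end{enumerate}
Even on the lattice we have treated only large $A$ and $\lambda$ slightly above $1$. The proof does not cover the discrete-time walks of \cite{ETW1}, and it says nothing about positive definite kernels started from the empty profile.

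\begin{thebibliography}{99}
\bibitem{APP} D.~J. Amit, G. Parisi and L. Peliti. Asymptotic behavior of the ``true'' self-avoiding walk. \textit{Phys. Rev. B} 27 (1983), 1635--1645.
\bibitem{CM} M. Cranston and T.~S. Mountford. The strong law of large numbers for a Brownian polymer. \textit{Ann. Probab.} 24 (1996), 1300--1323.
\bibitem{DR} R.~T. Durrett and L.~C.~G. Rogers. Asymptotic behavior of Brownian polymers. \textit{Probab. Theory Related Fields} 92 (1992), 337--349.
\bibitem{ETW1} A. Erschler, B. T\'oth and W. Werner. Some locally self-interacting walks on the integers. In \textit{Probability in Complex Physical Systems}, Springer, 2012. arXiv:1011.1102.
\bibitem{ETW2} A. Erschler, B. T\'oth and W. Werner. Stuck walks. \textit{Probab. Theory Related Fields} 154 (2012), 149--163.
\bibitem{JLZ} B. Jourdain, T. Leli\`evre and P.-A. Zitt. Convergence of metadynamics: discussion of the adiabatic hypothesis. \textit{Ann. Appl. Probab.} 31 (2021). arXiv:1904.08667.
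\bibitem{KKS} H. Kesten, M.~V. Kozlov and F. Spitzer. A limit law for random walk in a random environment. \textit{Compositio Math.} 30 (1975), 145--168.
\bibitem{KP} E. Kosygina and J. Peterson. Convergence of rescaled ``true'' self-avoiding walks to the T\'oth--Werner ``true'' self-repelling motion. arXiv:2502.10960, 2025.
\bibitem{MT} T. Mountford and P. Tarr\`es. An asymptotic result for Brownian polymers. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} 44 (2008), 29--46.
\bibitem{Num} E. Nummelin. A splitting technique for Harris recurrent Markov chains. \textit{Z. Wahrsch. Verw. Gebiete} 43 (1978), 309--318.
\bibitem{SZ} A.-S. Sznitman and M. Zerner. A law of large numbers for random walks in random environment. \textit{Ann. Probab.} 27 (1999), 1851--1869.
\bibitem{TTV} P. Tarr\`es, B. T\'oth and B. Valk\'o. Diffusivity bounds for 1D Brownian polymers. \textit{Ann. Probab.} 40 (2012), 695--713.
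\bibitem{Toth} B. T\'oth. The ``true'' self-avoiding walk with bond repulsion on $\Z$: limit theorems. \textit{Ann. Probab.} 23 (1995), 1523--1556.
\bibitem{TV} B. T\'oth and B. Vet\H o. Continuous time `true' self-avoiding random walk on $\Z$. \textit{ALEA} 8 (2011), 59--75.
\bibitem{TW} B. T\'oth and W. Werner. The true self-repelling motion. \textit{Probab. Theory Related Fields} 111 (1998), 375--452.
\end{thebibliography}
\end{document}
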